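\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[margin=2.4cm]{geometry}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\EE}{\operatorname{\mathbb{E}}}
\newcommand{\PP}{\operatorname{\mathbb{P}}}
\newcommand{\OP}{\operatorname{O}_{\mathbb{P}}}
\newcommand{\oP}{\operatorname{o}_{\mathbb{P}}}
\newcommand{\var}{\operatorname{Var}}
\newcommand{\TV}{d_{\mathrm{TV}}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\bA}{\bm{A}}
\newcommand{\bD}{\bm{D}}
\newcommand{\bG}{\bm{G}}
\newcommand{\bI}{\bm{I}}
\newcommand{\bM}{\bm{M}}
\newcommand{\bQ}{\bm{Q}}
\newcommand{\bR}{\bm{R}}
\newcommand{\bS}{\bm{S}}
\newcommand{\bT}{\bm{T}}
\newcommand{\bV}{\bm{V}}
\newcommand{\bW}{\bm{W}}
\newcommand{\bX}{\bm{X}}
\newcommand{\bY}{\bm{Y}}
\newcommand{\bZ}{\bm{Z}}
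\newcommand{\bg}{\bm{g}}
\newcommand{\bp}{\bm{p}}
\newcommand{\bu}{\bm{u}}
\newcommand{\bv}{\bm{v}}
\newcommand{\bx}{\bm{x}}
\newcommand{\by}{\bm{y}}
\newcommand{\bxi}{\bm{\xi}}
\newcommand{\bmu}{\bm{\mu}}
\newcommand{\bpi}{\bm{\pi}}
\newcommand{\bth}{\bm{\theta}}
\newcommand{\bze}{\bm{\zeta}}
\newcommand{\bzero}{\bm{0}}
\newcommand{\hA}{\widehat{\bA}}
\newcommand{\hu}{\widehat{\bu}}
\newcommand{\hrho}{\widehat{\varrho}}
\newcommand{\hPhi}{\widehat{\Phi}}
\newcommand{\vare}{\varepsilon}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\numberwithin{equation}{section}
\swapnumbers
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Pro}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Rem}[Thm]{Remark}

\begin{document}

\begin{center}
{\bfseries\Large Optimal estimation for critical and subcritical multi-type\\[2mm]
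Galton--Watson processes with immigration\\[2mm]
under a first moment condition}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We estimate the offspring mean matrix of a Galton--Watson process with immigration
from $n$ generation sizes. The number of types is arbitrary, and the only moment
assumption is that the means exist. One estimator, with no tuning parameter, is shown to be
as accurate as the sample mean of $n$ directly observed families, uniformly over
nondegenerate subcritical and critical models. This accuracy is minimax optimal
under every tail envelope. We also find the minimax rate for the criticality
parameter $\varrho$ when the immigration mean is known. Under a moment of order $\alpha\in(1,2]$ the two rates are
$n^{-(1-1/\alpha)}$ and $n^{-(\alpha-1)}+((1-\varrho)/n)^{1-1/\alpha}$.
With infinite variance, the conditional least squares estimator can diverge in the
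critical case, and in the supercritical case the mean matrix has no consistent estimator.
\end{abstract}

\section{Introduction}

Branching processes with immigration are used to model epidemics, cell populations,
queues and count time series. As a rule only the sizes of the generations are
recorded, and from these one has to recover the offspring mean matrix and its spectral
radius, the criticality parameter. The classical methods need at least finite variances.
This assumption is doubtful in some applications, for instance in epidemics with
superspreading, see Wong and Collins \cite{WC}.

We first recall what is known for light tails. For a single type, the conditional least
squares (CLS) estimator of the offspring mean converges at rate $n^{-1/2}$ in the
subcritical case and at rate $n^{-1}$ in the critical case, see Klimko and Nelson
\cite{KN} and Wei and Winnicki \cite{WW1,WW2}. Critical models with two types were
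treated by Barczy et al.\ \cite{BIP} and Isp\'any et al.\ \cite{IKP} in special cases, and
by K\"ormendi and Pap \cite{KP} in general. Assuming eighth moments and a known
immigration mean, \cite{KP} gives the limit laws of the CLS estimator of the mean matrix and of its
spectral radius. In the nondegenerate case the rates are $n^{-1/2}$ and $n^{-1}$. The
first rate is unexpected: about $n^2$ individuals have been counted, and yet it is
no better than in the subcritical case. K\"ormendi and Pap suggest that their moment condition
can be lowered, and they leave the supercritical case open. Recent work on critical models
includes the estimation of the immigration mean, see Lu \cite{Lu} and Lu and Isp\'any \cite{LI}.

Less is known for heavy tails. Subcritical single-type processes are studied by Basrak et
al.\ \cite{BKP}, and least squares estimation in subcritical models by Barczy et al.\
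\cite{BBKPP} and, for a continuous state space, by Li and Ma \cite{LM}. Kevei and Kubatovics
\cite{KK} describe the critical single-type process with infinite offspring variance, which can be
stationary and then looks quite unlike its finite variance counterpart. We know of no
earlier result on estimating the mean matrix of a critical multi-type process with
infinite variance.

In this paper we determine how accurately the mean matrix can be estimated, for any number
of types and with no assumption on the tails. Let $w(n)$ be the order of the error of the
sample mean of $n$ independent, directly observed families. We construct an estimator, depending only on the
generation sizes, whose error is of order $w(n)$ uniformly over nondegenerate models with
$\varrho\leq1$, see Theorem \ref{main}. No estimator does better in the minimax sense, see
Theorem \ref{lower}. Thus $n$ generations are worth $n$ families, however large the population is, and the rate
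$n^{-1/2}$ in \cite{KP} is the finite variance instance of this rule. For the
criticality parameter the optimal rate is $w(s_n)$, where $s_n$ is the scale of the
total population, see Theorem \ref{main_rho}. Theorem \ref{negative} shows that the CLS
estimator cannot replace ours, and that the restriction $\varrho\leq1$ cannot be dropped.

Robust estimators of a mean reduce the influence of large observations, as in Catoni
\cite{Cat}. Here the families are not observed, and truncating a whole generation
produces a bias which is nonlinear in the previous one. We use exponential tilting
instead. By the branching property, a tilted generation again has an affine conditional mean,
so the estimating equation stays exactly linear. The use of exponential affine transforms for
estimation is familiar in finance, see Singleton \cite{Sin}. A second difficulty is that without
tail assumptions we have no limit theorem for the design matrix, and the general bound of Lai and Wei \cite{LW} for
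least squares loses a logarithm. We avoid this loss by a modification of the recursive weights of Deshpande et
al.\ \cite{DMST}, which we use as instruments, as in the adaptive estimating equations of Ying et al.\
\cite{YKZ}. As in Simchowitz et al.\ \cite{SMTJR}, a small ball estimate takes the place of mixing.
The lower bounds adapt the rare large value perturbation known for independent samples, see
Devroye et al.\ \cite{DLLO}; here it has to be hidden inside a large population.

Section \ref{sec_prel} introduces the models, and Section \ref{sec_main} gives the estimators and
the main results. In Section \ref{sec_deco} we decompose the estimator and reduce Theorem \ref{main}
to three propositions, which are proved in Sections \ref{sec_scale}--\ref{sec_instr}.
The other theorems are proved in Sections \ref{sec_rho}--\ref{sec_neg}. Appendix \ref{app_mom}
collects moment estimates, and Appendix \ref{app_ball} contains the small ball estimate.

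\section{Preliminaries on multi-type Galton--Watson models with immigration}
\label{sec_prel}

We write $|\bx|$ for the $\ell^1$ norm, and $\|\cdot\|$ for the Euclidean norm and the
associated operator norm. Fix $d\in\NN$. A \emph{model} consists of the laws of integrable
random vectors $\bxi_0,\bxi_1,\dots,\bxi_d$ in $\ZZ_+^d$. Here $\bxi_0$ represents the
immigrants of one generation, and $\bxi_i$, $i\geq1$, the children of an individual of type $i$.
With independent copies $\bxi_{k,j,i}$ of $\bxi_i$, called \emph{families}, put
\[
 \bX_0=\bzero,\qquad
 \bX_{k+1}=\sum_{i=0}^d\sum_{j=1}^{X_{k,i}}\bxi_{k+1,j,i},\qquad k\in\ZZ_+ ,
\]
where $\bX_k=(X_{k,1},\dots,X_{k,d})^\top$ and, by convention, $X_{k,0}:=1$. Generation $k+1$ is made
of $N_k:=1+|\bX_k|$ families. The offspring mean matrix is
$\bA:=[\EE\bxi_1\ \cdots\ \EE\bxi_d]$, its spectral radius is $\varrho$, and $\bmu:=\EE\bxi_0$.
Let $\cF_k:=\sigma(\bX_0,\dots,\bX_k)$ and $\EE_k:=\EE(\,\cdot\mid\cF_k)$. Then
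\[
 \bM_{k+1}:=\bX_{k+1}-\bA\bX_k-\bmu
\]
are martingale differences.

For $r\in\NN$, let $\bY_i$ be the $r$th generation of descendants of one individual of type $i$.
For $\kappa\in(0,\frac12]$, let $\cP=\cP(d,r,\kappa)$ be the class of models such that
\begin{enumerate}
\item[(A1)] $\varrho\leq1$, \ $\PP(\bxi_0\neq\bzero)\geq\kappa$, \ and $\EE|\bxi_i|\leq1/\kappa$ for $i=0,\dots,d$;
\item[(A2)] $\PP(|\langle\bth,\bY_i\rangle-z|\leq\kappa)\leq1-\kappa$ for $i=1,\dots,d$, all unit vectors
$\bth\in\RR^d$ and all $z\in\RR$.
\end{enumerate}
Taking a coordinate vector for $\bth$ and $z=0$, we see that every individual has a descendant of any
prescribed type $r$ generations later with probability at least $\kappa$. In particular all entries of
$\bA^r$ are at least $\kappa$.

\begin{Rem}\label{rem_class}
A model with $\varrho\leq1$ and $\bmu\neq\bzero$ belongs to some class $\cP$ as soon as $\bA$ is
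primitive and there is no complex left eigenvector $\bth$ of $\bA$ such that $\bth^\top\bxi_l$ is
a.s.\ constant for all $l\geq1$. Indeed, let $\bA^{r_0}$ have positive entries and put $r:=r_0+d$. If
$\bth^\top\bY_i$ is a.s.\ constant for some real $\bth\neq\bzero$, then so are its conditional expectations
given the earlier generations. Hence $\bth^\top\bA^j\bxi_l$ is a.s.\ constant for $0\leq j<d$ and $l\geq1$.
But the complex span of these vectors $\bth^\top\bA^j$ contains a left eigenvector. So the support of each $\bY_i$
contains $d+1$ affinely independent points, which gives (A2) for small $\kappa$.
For $d=2$ and finite variances, the condition says that the mixed offspring variance matrix of \cite{KP} gives positive variance
to both left eigenvectors.
\end{Rem}

Next we define the scale of a model. Let $\Psi(y):=\min(y^2,|y|)$ and
\[
 H_i(\ell):=\EE\Psi(|\bxi_i|/\ell),\qquad H(\ell):=\sum_{i=0}^dH_i(\ell),\qquad \ell>0 .
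\]
The function $H$ is positive, and
\begin{equation}\label{envelope}
 \text{$\ell H(\ell)$ is nonincreasing and tends to $0$ at infinity, while $\ell^2H(\ell)$ is nondecreasing.}
\end{equation}
Hence we can define $a(s)$, $w(s)$ for $s>0$, and $s_n$ for $n\in\NN$, by
\begin{equation}\label{scales}
 sH(a(s))=1,\qquad w(s):=\frac{a(s)}s,\qquad a(s_n)+(1-\varrho)s_n=n .
\end{equation}
The function $a$ is a version of the $K$-function of Klass \cite{Kla}. Up to constant factors, $w(n)$ is the
largest expected error of the sample means of $n$ independent copies of $\bxi_0,\dots,\bxi_d$.
It tends to $0$ for every model. It is of order $n^{-1/2}$ when the variances are finite, and it can
decrease arbitrarily slowly otherwise.

Unless stated otherwise, $C$ and $c$ denote positive constants which depend only on $d$, $r$ and $\kappa$ and may
change from line to line. From \eqref{envelope} and (A1) we obtain
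\begin{equation}\label{a_prop}
 \begin{gathered}
 \sqrt K\,a(s)\leq a(Ks)\leq Ka(s)\quad(K\geq1),\qquad
 \kappa\sqrt s\leq a(s)\leq Cs\quad(s\geq1),\\
 cn\leq s_n\leq Cn^2\quad(n\geq C).
 \end{gathered}
\end{equation}

\section{Main results}
\label{sec_main}

The estimator is built from $\bX_1,\dots,\bX_n$ in three steps. Put $m:=\lfloor n/2\rfloor$.

\emph{Scale.} Let $\tau:=\min\{k:N_0+\dots+N_k>m\}$, so that $\tau\leq m$, and let
\[
 L:=\Bigl(n+\sum_{k=1}^\tau(N_k-N_{k-1})^2\Bigr)^{1/2}.
\]

\emph{Weights.} Partition $\RR^d$ by a grid into cubic \emph{cells} of side $n^{1/2-1/(4d)}$, and let
$J:=\lceil n^{1/8}\rceil$. For a cell $\Gamma$, let $k_1<k_2<\cdots$ be the times $k\geq m$ with
$\bX_k\in\Gamma$, and put
\[
 \hPhi_l(\Gamma):=\frac1J\sum_{j=1}^J\exp(-l|\bX_{k_j+1}|/L),\qquad l=1,2 .
\]
A time $k\in\{m,\dots,n-1\}$ is \emph{active} if the cell $\Gamma_k$ containing $\bX_k$ has been visited at
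least $J$ times during $\{m,\dots,k-1\}$. Put
\[
 \omega_k:=\frac{\hPhi_1(\Gamma_k)}{\hPhi_2(\Gamma_k)}\exp(-|\bX_{k+1}|/L)\quad\text{if $k$ is active,}
 \qquad\omega_k:=0\quad\text{otherwise.}
\]

\emph{Instruments.} Let $\bZ_k:=(\bX_k^\top,\sqrt n)^\top\in\RR^{d+1}$ and
$\bD:=\operatorname{diag}(1,\dots,1,1-\frac1n)$. Starting from the $d\times(d+1)$ matrix
$\bR_m:=[\bI_d\ \bzero]$, define for $k=m,\dots,n-1$
\begin{equation}\label{recursion}
 \begin{gathered}
 \gamma_k:=\bigl(nN_k+\|\bZ_k\|^2+\sqrt n\,\|\bR_k\bZ_k\|^2\bigr)^{-1},\qquad
 \bW_k:=\gamma_k\bR_k\bZ_k,\\
 \bR_{k+1}:=(\bR_k-\omega_k\bW_k\bZ_k^\top)\bD .
 \end{gathered}
\end{equation}
The estimator of $\bA$ is
\begin{equation}\label{estimator}
 \hA_n:=\Bigl(\sum_{k=m}^{n-1}\omega_k\bX_{k+1}\bW_k^\top\Bigr)\bG_n^{-1},\qquad
 \bG_n:=\sum_{k=m}^{n-1}\omega_k\bX_k\bW_k^\top ,
\end{equation}
with $\hA_n:=\bzero$ if $\bG_n$ is singular. It uses no knowledge of $r$, $\kappa$, $\varrho$, $\bmu$ or the tails.

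\begin{Thm}\label{main}
For every class $\cP=\cP(d,r,\kappa)$,
\[
 \lim_{K\to\infty}\ \limsup_{n\to\infty}\ \sup_{\cP}\ \PP\bigl(\|\hA_n-\bA\|>Kw(n)\bigr)=0 .
\]
Here $\bA$ and $w$ are those of the model under which the probability is computed.
\end{Thm}

For the criticality parameter we suppose, as in \cite{KP}, that $\bmu$ is known. Replace the negative
entries of $\hA_n$ by zeros, and let $\hu$ be a (measurably chosen) nonnegative left eigenvector of the resulting
matrix, belonging to its spectral radius, with $|\hu|=1$. Let $\hrho_n$ be the point of $[0,1]$ nearest to
\begin{equation}\label{rho_est}
 \frac{\bigl\langle\hu,\sum_{k=1}^n(\bX_k-\bmu)\bigr\rangle}{\bigl\langle\hu,\sum_{k=1}^n\bX_{k-1}\bigr\rangle},
\end{equation}
and $\hrho_n:=0$ if the denominator vanishes.

\begin{Thm}\label{main_rho}
For every class $\cP=\cP(d,r,\kappa)$,
\[
 \lim_{K\to\infty}\ \limsup_{n\to\infty}\ \sup_{\cP}\ \PP\bigl(|\hrho_n-\varrho|>Kw(s_n)\bigr)=0 .
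\]
\end{Thm}

Call a positive function $H_*$ an \emph{envelope} if it has property \eqref{envelope}. Examples are
$\ell^{-\alpha}$ with $\alpha\in(1,2]$, and the function $H$ of any model in $\cP$. Define $a_*$, $w_*$ and
$s_n^*=s_n^*(\varrho)$ by \eqref{scales} with $H_*$ in place of $H$. If $H\leq C_0H_*$ on $[1,\infty)$, then for large $n$ the rates
$w(n)$ and $w(s_n)$ are at most constant multiples of $w_*(n)$ and $w_*(s_n^*)$. These two rates cannot be improved.

\begin{Thm}\label{lower}
Let $H_*$ be an envelope. Let $P_0\in\cP$ be a model with finite second moments and spectral radius
$\varrho_0$, and let $\varrho_n\in[\varrho_0/2,\varrho_0]$. There are $\kappa',C_0,c_0>0$ such that, for all large $n$, each
of the following properties holds for some pair of models $P_n^\pm$:
\begin{enumerate}
\item[\textup{(i)}] $\varrho^+=\varrho^-=\varrho_n$ and $\|\bA^+-\bA^-\|\geq c_0w_*(n)$, provided that $d\geq2$;
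\item[\textup{(ii)}] $\varrho^+=\varrho_n$ and $\varrho^-\leq\varrho_n-c_0w_*(s_n^*(\varrho_n))$.
\end{enumerate}
In both cases $P_n^\pm$ belong to $\cP(d,r,\kappa')$, have the immigration law of $P_0$, satisfy $H\leq C_0H_*$ on
$[1,\infty)$, and give laws of $(\bX_1,\dots,\bX_n)$ at total variation distance at most $\frac12$.
If $H_*(\ell)=\ell^{-\alpha}$, then also $\EE|\bxi_i|^\alpha\leq C_0$ for all $i$. If $\varrho_n\to\varrho_0$, then the
offspring laws of $P_n^\pm$ converge to those of $P_0$ in total variation.
\end{Thm}

Consequently, under one of the two models, any estimator makes an error of at least half the stated separation with
probability at least $\frac14$. Since $\Psi(y)\leq|y|^\alpha$ for $\alpha\in(1,2]$, the three theorems give the following.

\begin{Cor}\label{cor}
Let $\alpha\in(1,2]$. Uniformly over the models in $\cP$ with $\max_i\EE|\bxi_i|^\alpha\leq C_0$,
\[
 \|\hA_n-\bA\|=\OP\bigl(n^{-(1-1/\alpha)}\bigr),\qquad
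 |\hrho_n-\varrho|=\OP\Bigl(n^{-(\alpha-1)}+\Bigl(\frac{1-\varrho}n\Bigr)^{1-1/\alpha}\Bigr).
\]
If $d\geq2$, $\kappa$ is small enough and $C_0$ is large enough, then both rates are minimax optimal, even if the
immigration law is known. The first rate remains optimal if it is known that $\varrho=1$.
\end{Cor}

The last result shows that a new estimator was needed, and that Theorem \ref{main} does not extend to $\varrho>1$.

\begin{Thm}\label{negative}
Let $d=2$.
\begin{enumerate}
\item[\textup{(i)}] There is a critical model satisfying \textup{(A1)} and \textup{(A2)}, with finite moments of all
orders below $5/4$, for which the norm of the CLS estimator
\[
 \Bigl(\sum_{k=1}^n(\bX_k-\bmu)\bX_{k-1}^\top\Bigr)\Bigl(\sum_{k=1}^n\bX_{k-1}\bX_{k-1}^\top\Bigr)^{-1}
\]
tends to infinity in probability.
\item[\textup{(ii)}] For all $\varrho>1$ and $\alpha\in(1,2)$ there are two models satisfying \textup{(A2)}, with spectral radius
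$\varrho$, the same immigration law and finite moments of all orders below $\alpha$, whose mean matrices differ and whose
laws of $(\bX_k)_{k\in\ZZ_+}$ are not mutually singular. No estimator of $\bA$ is consistent under both.
\end{enumerate}
\end{Thm}

\begin{Rem}
For $\alpha=2$ and $\varrho=1$, Corollary \ref{cor} gives the rates $n^{-1/2}$ and $n^{-1}$ of \cite{KP}, now for any
number of types, under second moments, and with matching lower bounds. In the model of Theorem \ref{negative}\,(i)
the error of $\hA_n$ is $\OP(n^{-1/5})$.
\end{Rem}

\begin{Rem}
Our results concern rates. We give no limit laws, and under a first moment condition the normalized errors need not
be expected to have one. The lower bounds are minimax statements and do not exclude faster convergence at a particular model.
The exponents in the definition of the cells and of $J$ were chosen for the convenience of the proof.
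\end{Rem}

\section{Decomposition of the process and of the estimator}
\label{sec_deco}

To prove Theorems \ref{main} and \ref{main_rho} it suffices to prove the corresponding $\OP$ bounds along an
arbitrary sequence of models in $\cP$ indexed by $n$. We fix such a sequence, suppress it in the notation, and take $n$ large.

The mean matrices of $\cP$ lie in a compact set of primitive matrices with spectral radius at most $1$. Let $\bpi$ and $\bu$ be the right and left Perron
vectors of $\bA$, normalized by $|\bpi|=\langle\bu,\bpi\rangle=1$, and let $\bQ:=\bI_d-\bpi\bu^\top$. By the Perron
theorem and compactness, the entries of $\bpi$ and $\bu$ lie in $[c,C]$, and
\begin{equation}\label{Perron}
 \bA^j=\varrho^j\bpi\bu^\top+\bA^j\bQ,\qquad
 \sum_{j\geq0}\|\bA^j\bQ\|\leq C,\qquad\sum_{j\geq0}\|\bA^{j+1}-\bA^j\|\leq C .
\end{equation}
As in \cite{KP}, we split the process as $\bX_k=U_k\bpi+\bV_k$, where $U_k:=\langle\bu,\bX_k\rangle$ and
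$\bV_k:=\bQ\bX_k$. Then
\begin{equation}\label{UV}
 U_{k+1}=\varrho U_k+\langle\bu,\bmu+\bM_{k+1}\rangle,\qquad
 \bV_k=\sum_{j=1}^k\bA^{k-j}\bQ(\bmu+\bM_j).
\end{equation}

For $s>0$ let $\varphi_i(s):=\EE\ee^{-s|\bxi_i|}$, and let $\bxi_i^{(s)}$ have the tilted law
$\PP(\bxi_i^{(s)}=\bx)=\ee^{-s|\bx|}\PP(\bxi_i=\bx)/\varphi_i(s)$. Denote the mean matrix and the immigration mean of the
tilted model by $\bA_s$ and $\bmu_s$. Put $t:=1/L$, which is $\cF_m$-measurable and at most $n^{-1/2}$. For $l\in\NN$ and
$\bx\in\ZZ_+^d$ put
\[
 \Phi_l(\bx):=\varphi_0(lt)\prod_{i=1}^d\varphi_i(lt)^{x_i},\qquad\text{so that}\qquad
 \EE_k\ee^{-lt|\bX_{k+1}|}=\Phi_l(\bX_k),\quad k\geq m .
\]
Tilting the conditional law of $\bX_{k+1}$ by $\ee^{-t|\bX_{k+1}|}$ tilts each of its families separately. Since
$\omega_k$ is an $\cF_k$-measurable multiple of this factor,
\begin{equation}\label{exact}
 \EE_k(\omega_k\bze_{k+1})=\bzero,\qquad\text{where}\quad\bze_{k+1}:=\bX_{k+1}-\bA_t\bX_k-\bmu_t .
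\end{equation}
When $\bG_n$ is invertible, \eqref{estimator} gives
\begin{equation}\label{deco}
 \hA_n-\bA=(\bA_t-\bA)+\Bigl(\sum_{k=m}^{n-1}\omega_k\bze_{k+1}\bW_k^\top
 +\bmu_t\sum_{k=m}^{n-1}\omega_k\bW_k^\top\Bigr)\bG_n^{-1}.
\end{equation}

Theorem \ref{main} will follow from three propositions. The first says that $L$ is neither too large nor too small. Let
\[
 h(\ell):=\sum_{i=1}^d\EE\min(|\bxi_i|^2/\ell^2,1).
\]

\begin{Pro}\label{scale}
We have $L=\OP(a(n))$ and $nh(L)=\OP(1)$.
\end{Pro}

Fix $K\geq1$. In the rest of this section, and in Sections \ref{sec_weights} and \ref{sec_instr}, constants may also depend on $K$. Let
\[
 \Omega_K:=\{L\leq Ka(n),\ nh(L)\leq K\}\in\cF_m .
\]
Outside $\Omega_K$ put $\sigma:=m$. On $\Omega_K$ let $\sigma$ be the first $k\in\{m,\dots,n-1\}$ such that either $N_k>Kn$, or $k$ is active and
\[
 \hPhi_l(\Gamma_k)/\Phi_l(\bX_k)\notin[0.99,1.01]\qquad\text{for $l=1$ or $l=2$,}
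\]
with $\sigma:=n$ if there is no such $k$. Call $k$ \emph{used} if it is active and $k<\sigma$. This event belongs to $\cF_k$.

\begin{Pro}\label{weights}
\begin{enumerate}
\item[\textup{(i)}] On $\Omega_K$ we have $\|\bA_t-\bA\|\leq Cw(n)$ and $\|\bmu_t\|\leq C$.
\item[\textup{(ii)}] At every used time $k$,
\[
 \EE_k(2\omega_k-\omega_k^2)\geq c,\qquad\EE_k\omega_k^4\leq C,\qquad
 \EE_k\bigl(\omega_k^2\|\bze_{k+1}\|^2\bigr)\leq CN_ka(n)^2/n .
\]
\item[\textup{(iii)}] $\PP\bigl(\Omega_K\cap\{\max_{k\leq n}N_k\leq Kn,\ \sigma<n\}\bigr)\to0$.
\item[\textup{(iv)}] The number of inactive times in $\{m,\dots,n-1\}$ is $\oP(n)$.
\end{enumerate}
\end{Pro}

From now on we replace $\omega_k$ by $0$ for $k\geq\sigma$, in \eqref{recursion} and elsewhere. This changes nothing on $\{\sigma=n\}$.

\begin{Pro}\label{instr}
We have
\[
 \EE\sum_{k\ \mathrm{used}}\gamma_k\|\bR_k\bZ_k\|^2\leq C,\qquad\max_{m\leq k\leq n}\|\bR_k\|=\OP(1),\qquad
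 \PP(\sigma=n,\ \|\bR_n\|>1-c)\to0 .
\]
\end{Pro}

\noindent\textbf{Proof of Theorem \ref{main}.}
Let $\delta>0$. By Proposition \ref{scale}, Lemma \ref{apriori} and Proposition \ref{weights}\,(iii), we can choose $K$ with
$\liminf_n\PP(\sigma=n)\geq1-\delta$. By \eqref{recursion}, the first $d$ columns of $\bR_n$ form the matrix
$\bI_d-\bG_n^\top$. So on $\{\sigma=n\}$, outside an event of probability tending to $0$, Proposition \ref{instr} gives
$\|\bG_n^{-1}\|\leq C$.

The first term of \eqref{deco} is bounded by Proposition \ref{weights}\,(i). The first sum in \eqref{deco} is a martingale, by
\eqref{exact}. Since $\gamma_kN_k\leq1/n$, its second moment is at most
\[
 C\,\frac{a(n)^2}n\,\EE\sum_{k\ \mathrm{used}}N_k\gamma_k^2\|\bR_k\bZ_k\|^2\leq Cw(n)^2 .
\]
For the second sum, let $\bg_k$ be the last column of $\bR_k$. Then $\bg_m=\bzero$ and
$\bg_{k+1}=(1-\frac1n)(\bg_k-\sqrt n\,\omega_k\bW_k)$, hence
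\[
 \sqrt n\sum_{k=m}^{n-1}\omega_k\bW_k=-\bg_n-\frac1{n-1}\sum_{k=m+1}^n\bg_k=\OP(1).
\]
As $n^{-1/2}\leq Cw(n)$, the error is $\OP(w(n))$ on $\{\sigma=n\}$. Since $\delta$ was arbitrary, the theorem follows. \qed

\section{Proof of Proposition \ref{scale}}
\label{sec_scale}

In this section constants do not depend on $K$. We have $\{k<\tau\}\in\cF_k$ and $\sum_{k<\tau}N_k\leq m$. By \eqref{M_Psi},
\[
 \EE\sum_{k=1}^\tau\Psi(\|\bM_k\|/a(n))\leq CmH(a(n))\leq C ,
\]
so \eqref{squares} gives $\sum_{k\leq\tau}\|\bM_k\|^2=\OP(a(n)^2)$. Moreover,
\[
 \bX_k-\bX_{k-1}=(\bmu+\bM_k)+\sum_{j=1}^{k-1}(\bA^{k-j}-\bA^{k-j-1})(\bmu+\bM_j).
\]
By \eqref{Perron} and Young's convolution inequality, $L^2\leq Cn+C\sum_{k\leq\tau}\|\bM_k\|^2$. Since $n\leq Ca(n)^2$, the first assertion follows.

For the second assertion let $K$ be large. The function $h$ is continuous and nonincreasing, and $L\geq\sqrt n$. If
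$nh(\sqrt n)\leq K$, then $nh(L)\leq K$. Otherwise choose $\ell>\sqrt n$ with $nh(\ell)=K$. It suffices to show that
\begin{equation}\label{L_small}
 \PP(L<\ell)\leq C\ee^{-c\sqrt K}.
\end{equation}
Note that $\ell\leq Cn/K$, because $h(\ell)\leq C/\ell$.

Choose a type $i\geq1$ whose contribution to $h(\ell)$ is at least $K/(dn)$. Let $\bxi_i'$ be an independent copy of $\bxi_i$, and put
$\eta:=(|\bxi_i|-|\bxi_i'|)/\ell$. Restricting to the event $\{|\bxi_i'|\leq2/\kappa\}$, which has probability at least $\frac12$, we get
\[
 \lambda:=\EE\min(\eta^2,1)\geq\frac K{4dn}-\frac C{\ell^2}\geq\frac{cK}n .
\]
Let $F(g):=\EE(1-\cos g\eta)$. The characteristic function of $|\bxi_i|/\ell$ at $g$ has modulus at most $\ee^{-F(g)/2}$.
If $g$ is a centred normal variable with variance $2$, then $\EE F(g)=\EE(1-\ee^{-\eta^2})\geq\lambda/2$ and
$F(g)\leq(2+g^2)\lambda$. By the Paley--Zygmund inequality, $\PP(F(g)\geq\lambda/4)\geq c$.

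Put $\Delta_k:=(N_k-N_{k-1})/\ell$. Given $\cF_k$, the variable $\Delta_{k+1}$ is a sum of $X_{k,i}$ independent copies of
$|\bxi_i|/\ell$ and an independent remainder. Writing $\ee^{-y^2}=\EE\ee^{\mathrm igy}$, we obtain
\[
 \EE_k\ee^{-\Delta_{k+1}^2}\leq\EE\ee^{-xF(g)/2}\big|_{x=X_{k,i}}\leq1-c\min(1,\lambda X_{k,i}).
\]
Each of the $N_k$ families of generation $k+1$ is nonempty with probability at least $\kappa$. Hence, given $\cF_k$, the variable
$X_{k+r+1,i}$ dominates a binomial variable with parameters $N_k$ and $\kappa^2$, and it exceeds $\kappa^2N_k/2$ with probability at least $c$. Therefore
\[
 \EE_k\ee^{-\Delta_{k+r+2}^2}\leq\ee^{-c_1y_k},\qquad y_k:=\min(1,KN_k/n),
\]
with a constant $c_1>0$. Along each residue class of $k$ modulo $r+2$, the partial products of
$\exp(c_1y_k-\Delta_{k+r+2}^2)$ thus form a nonnegative supermartingale. By the maximal inequality, for every $x>0$, with probability
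at least $1-(r+2)\ee^{-x}$,
\begin{equation}\label{Ville}
 c_1\sum_{k\leq\tau-r-2}y_k\leq(r+2)x+\sum_{k=1}^\tau\Delta_k^2 .
\end{equation}
On $\{L<\ell\}$ the last sum is at most $1$. On this event we also have, for $k\leq\tau$,
\[
 N_k^2-1=\sum_{j=1}^k(N_j-N_{j-1})(N_j+N_{j-1})\leq\ell(2m+N_k),
\]
so $N_k\leq Cn/\sqrt K$. It follows that $y_k\geq c\sqrt KN_k/n$ for $k\leq\tau$, and that
$\sum_{k\leq\tau-r-2}N_k\geq m-Cn/\sqrt K\geq n/4$. The left side of \eqref{Ville} is then at least $c\sqrt K$. Taking for $x$ a small
multiple of $\sqrt K$, we obtain \eqref{L_small}. \qed

\section{Proof of Proposition \ref{weights}}
\label{sec_weights}

Write $a:=a(n)$. In (i)--(iii) we work on $\Omega_K$, conditionally on $\cF_m$. By Jensen's inequality,
$\ee^{-s/\kappa}\leq\varphi_i(s)\leq1$.

(i) This bound on $\varphi_i$ gives $\|\EE\bxi_i^{(s)}\|\leq C$ for $s\leq2$ and $i\geq0$, and
\[
 \|\EE\bxi_i^{(t)}-\EE\bxi_i\|\leq C\EE\bigl[|\bxi_i|\min(|\bxi_i|/L,1)\bigr]+Ct .
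\]
For $y\geq0$ we have $y\min(y/L,1)\leq a\Psi(y/a)+a\min(y^2/L^2,1)$. Indeed, the first term on the right suffices if $y>a$ or
$L\geq a$, and the second suffices otherwise. Hence $\|\bA_t-\bA\|\leq C(aH(a)+ah(L)+n^{-1/2})\leq Cw(n)$.

(ii) By Taylor's formula, $\varphi_i(lt)\leq\varphi_i(t)^l+l^2\var(\ee^{-t|\bxi_i|})$. For $i\geq1$ this variance is at most
$h(L)\leq K/n$. Together with Jensen's inequality this gives
\begin{equation}\label{Phi_ratio}
 \Phi_1(\bx)^l\leq\Phi_l(\bx)\leq C_l\,\Phi_1(\bx)^l\qquad\text{if }|\bx|\leq2Kn .
\end{equation}
At a used time let $\chi:=\Phi_1(\bX_k)^2/\Phi_2(\bX_k)\in[c,1]$. By the definition of $\sigma$,
$\EE_k\omega_k\geq0.98\chi$, $\EE_k\omega_k^2\leq1.05\chi$ and
$\EE_k\omega_k^4\leq C\Phi_4(\bX_k)/\Phi_1(\bX_k)^4\leq C$. This proves the first two inequalities.

For $s\in[t,2t]$ and $i\geq0$,
\[
 \EE|\bxi_i^{(s)}|^2\leq CL^2\,\EE\min(|\bxi_i|^2/L^2,1)\leq CL^2H(L)\leq Ca^2/n ,
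\]
by \eqref{envelope} and $L\leq Ka$. The derivative of $\EE\bxi_i^{(s)}$ in $s$ is minus the covariance of $\bxi_i^{(s)}$ and
$|\bxi_i^{(s)}|$. So the first inequality of the display also gives $\|\bA_{2t}-\bA_t\|\leq CtL^2h(L)\leq Ca/n$.
Now $\EE_k(\omega_k^2\|\bze_{k+1}\|^2)$ equals $\EE_k\omega_k^2$ times the second moment of $\|\bze_{k+1}\|$ when the $N_k$ families
are independent with the laws tilted by $2t$. That second moment is at most
\[
 CN_ka^2/n+\|(\bA_{2t}-\bA_t)\bX_k+\bmu_{2t}-\bmu_t\|^2\leq CN_ka^2/n ,
\]
since $N_k\leq Kn$ and $a^2/n\geq c$.

(iii) Consider a cell $\Gamma$ containing a point $\bx_\Gamma\in\ZZ_+^d$ with $1+|\bx_\Gamma|\leq Kn$. There are at most $(Kn)^d$ such
cells. For $\bx\in\Gamma\cap\ZZ_+^d$ and $l=1,2$ we have $|\bx|\leq2Kn$ and
\[
 \bigl|\log\bigl(\Phi_l(\bx)/\Phi_l(\bx_\Gamma)\bigr)\bigr|\leq Ct|\bx-\bx_\Gamma|\leq Cn^{-1/(4d)} .
\]
The variables
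\[
 \mathbf 1_{\{k_j<\infty\}}\bigl(\ee^{-lt|\bX_{k_j+1}|}-\Phi_l(\bX_{k_j})\bigr)\big/\Phi_l(\bx_\Gamma),\qquad j=1,\dots,J,
\]
are martingale differences. By \eqref{Phi_ratio}, their moments of any fixed order $p$ are bounded. By Burkholder's inequality, their average
exceeds $10^{-3}$ in modulus with probability at most $C_pJ^{-p/2}$. Take $p=16d+2$ and sum over the cells.

(iv) By Lemma \ref{apriori}, all but $\oP(n)$ of the points $\bX_k$, $k\leq n$, lie within distance $\sqrt n\log n$ of the segment
$\{y\bpi:0\leq y\leq n\log n\}$. The number of cells meeting this tube is at most
\[
 C\,\frac{n\log n\,(\sqrt n\log n)^{d-1}}{n^{d/2-1/4}}=Cn^{3/4}\log^dn .
\]
Each cell accounts for at most $J$ inactive times, and $Jn^{3/4}\log^dn=\mathrm o(n)$. \qed

\section{Proof of Proposition \ref{instr}}
\label{sec_instr}

Fix a unit vector $\bth\in\RR^d$. Put $\bp_k:=\bR_k^\top\bth$, and denote its first $d$ coordinates by $\bth_k$ and its last one by $\beta_k$. Then
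$\|\bp_m\|=1$, $\beta_m=0$, and
\[
 \bp_{k+1}=\bD\bigl(\bp_k-\omega_k\gamma_k\langle\bp_k,\bZ_k\rangle\bZ_k\bigr).
\]
Let $e_k:=\gamma_k\langle\bp_k,\bZ_k\rangle^2$ if $k$ is used, and $e_k:=0$ otherwise. The definition of $\gamma_k$ gives
$e_k\leq n^{-1/2}$ and $\gamma_k\|\bZ_k\|^2\leq1$. From the latter,
\begin{align}
 \|\bp_{k+1}\|^2&\leq\|\bp_k\|^2-e_k(2\omega_k-\omega_k^2)-\beta_{k+1}^2/n,\label{energy}\\
 \|\bp_{k+1}-\bp_k\|^2&\leq2\omega_k^2e_k+8\beta_{k+1}^2/n^2.\label{move}
\end{align}
Taking expectations in \eqref{energy} and using Proposition \ref{weights}\,(ii), we get $\EE\sum_ke_k\leq C$. Summing over the coordinate vectors
$\bth$ proves the first assertion.

The martingales with increments $e_k(\omega_k^l-\EE_k\omega_k^l)$, $l=1,2$, have variance at most $Cn^{-1/2}\EE\sum_ke_k\to0$. Hence, by
Doob's inequality, uniformly in $m\leq j\leq j'\leq n$,
\begin{equation}\label{monotone}
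 \|\bp_{j'}\|^2\leq\|\bp_j\|^2-c\sum_{k=j}^{j'-1}\bigl(e_k+\beta_{k+1}^2/n\bigr)+\oP(1).
\end{equation}
In particular $\max_k\|\bp_k\|=\OP(1)$, which is the second assertion. For the same reason,
\begin{equation}\label{omega2}
 \sum_{k=m}^{n-1}\omega_k^2e_k\leq C\cE+\oP(1),\qquad\text{where}\quad
 \cE:=\sum_{k=m}^{n-1}\bigl(e_k+\beta_{k+1}^2/n\bigr).
\end{equation}

Next we bound $\cE$ from below. Put $r':=r+1$ and consider the times $k=m+r',m+2r',\dots$ below $n$. By Lemma \ref{ball} and the Markov property, the event
\begin{equation}\label{excited}
 \langle\bp_{k-r'},\bZ_k\rangle^2\geq c\|\bth_{k-r'}\|^2N_k ,
\end{equation}
which belongs to $\cF_k$, has conditional probability at least $\kappa^2/2$ given $\cF_{k-r'}$. So with probability tending to $1$ it occurs for at least $cn$
of these times.

On $\{\sigma=n\}$ we discard two sets of times. The first consists of the inactive times, whose number is $\oP(n)$. The second consists of the used times with
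$\sqrt n\|\bR_k\bZ_k\|^2>nN_k+\|\bZ_k\|^2$. Each of these contributes more than $1/(2\sqrt n)$ to the sum in the first assertion, so their number is
$\OP(\sqrt n)$. At any remaining time, $N_k\leq Kn$ gives $\|\bZ_k\|^2\leq CnN_k$ and $\gamma_k\geq c/(nN_k)$. If \eqref{excited} holds at such a time, then
\[
 \frac{c\|\bth_{k-r'}\|^2}n\leq\frac{\langle\bp_{k-r'},\bZ_k\rangle^2}{nN_k}\leq Ce_k+C\|\bp_k-\bp_{k-r'}\|^2 .
\]
Add $\beta_{k-r'}^2/n$ to both sides, sum over these times, and use \eqref{move} and \eqref{omega2}. We find that on $\{\sigma=n\}$, outside an event of probability tending to $0$,
\[
 c\min_{m\leq k\leq n}\|\bp_k\|^2\leq C\cE+\oP(1).
\]
If this minimum is at most $\frac12$, then \eqref{monotone} gives $\|\bp_n\|^2\leq\frac12+\oP(1)$. Otherwise $\cE\geq c-\oP(1)$, and \eqref{monotone} gives
$\|\bp_n\|^2\leq1-c+\oP(1)$. Thus there is $c_2\in(0,\frac12)$, not depending on $\bth$, such that
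\[
 \PP(\sigma=n,\ \|\bR_n^\top\bth\|>1-2c_2)\to0 .
\]
Apply this to each point of a finite $c_2$-net of the unit sphere. On the intersection of the good events,
$\|\bR_n\|\leq(1-2c_2)/(1-c_2)\leq1-c_2$. \qed

\section{Proof of Theorem \ref{main_rho}}
\label{sec_rho}

Write $s:=s_n$ and $\bT_k:=\sum_{j<k}\bX_j$, with $T_{k,0}:=k$. We may construct the process from $d+1$ independent i.i.d.\ sequences of families,
one for each $i$, used in order. If $\bS_i$ denotes the centred random walk of the $i$th sequence, then
\begin{equation}\label{stack}
 \bX_k+(\bI_d-\bA)\bT_k-k\bmu=\sum_{j=1}^k\bM_j=\sum_{i=0}^d\bS_i(T_{k,i}).
\end{equation}

We first show that, for all small $\vare>0$,
\begin{equation}\label{total}
 \limsup_{n\to\infty}\PP(|\bT_n|\leq\vare s)\leq C\sqrt\vare .
\end{equation}
By \eqref{stack},
\[
 U_k=\langle\bu,k\bmu+\bS_0(k)\rangle-(1-\varrho)\langle\bu,\bT_k\rangle+\sum_{i=1}^d\langle\bu,\bS_i(T_{k,i})\rangle .
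\]
The first term is a weighted count of the immigrants up to time $k$. By (A1), with probability tending to $1$ it is at least $c_3n$ for all $k\geq m$, where $c_3>0$ is a constant.
Suppose that $|\bT_n|\leq\vare s$ and $m\leq k<n$. The second term is then at least $-C\vare n$, by \eqref{scales}. By \eqref{walk} and \eqref{a_prop},
\[
 \EE\max_{j\leq\vare s}\|\bS_i(j)\|\leq Ca(\vare s)\leq C\sqrt\vare\,n .
\]
So outside an event of probability $C\sqrt\vare+\mathrm o(1)$ we have $U_k\geq c_3n/2$ for all these $k$, whence $|\bT_n|\geq cn^2\geq cs$. For small $\vare$ this
contradicts $|\bT_n|\leq\vare s$, and \eqref{total} follows.

By passing to subsequences, we may assume that either $w(n)\geq\delta$ for some $\delta\in(0,1)$, or $w(n)\to0$. In the first case \eqref{a_prop} gives $s\leq n/\delta^2$ and
$w(s)\geq\delta^2$. The assertion is then trivial, since $|\hrho_n-\varrho|\leq1$.

In the second case $\delta_n:=\|\hA_n-\bA\|=\OP(w(n))$ tends to $0$ in probability. The matrix defining $\hu$ is within $C\delta_n$ of $\bA$, so
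$\|\hu^\top(\bA-\lambda\bI_d)\|\leq C\delta_n$, where $\lambda$ is its spectral radius. Multiplying by $\bpi$ and using $\langle\hu,\bpi\rangle\geq c$, we get
$|\lambda-\varrho|\leq C\delta_n$. Hence
\[
 \|\hu^\top(\bA-\varrho\bI_d)\|\leq C\delta_n,\qquad\|\hu^\top\bA^r-\varrho^r\hu^\top\|\leq C\delta_n .
\]
All entries of $\hu^\top\bA^r$ are at least $\kappa$, so with probability tending to $1$ all entries of $\hu$ are at least $\kappa/2$.

Let $\bS:=\sum_{j\leq n}\bM_j$. The ratio \eqref{rho_est} differs from $\varrho$ by
\begin{equation}\label{rho_err}
 \frac{\hu^\top\bS+\hu^\top(\bA-\varrho\bI_d)\bQ\bT_n}{\langle\hu,\bT_n\rangle}.
\end{equation}
By \eqref{stack}, \eqref{walk}, \eqref{total} and $n\leq Cs$, we have $\|\bS\|=\OP(w(s))(|\bT_n|+n+s)=\OP(w(s))|\bT_n|$. Furthermore,
$\bQ\bT_n=\sum_{j\geq0}\bA^j\bQ(\bI_d-\bA)\bT_n$, so \eqref{stack}, \eqref{Perron} and Lemma \ref{apriori} give $\|\bQ\bT_n\|\leq C\|\bS\|+\OP(n)$. Thus \eqref{rho_err} is
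\[
 \OP\bigl(w(s)+nw(n)/s\bigr)=\OP\bigl(w(s)+a(n)/s\bigr)=\OP(w(s)).
\]
Projection onto $[0,1]$ does not increase the error. \qed

\section{Proof of Theorem \ref{lower}}
\label{sec_lower}

Here $\bxi_i$, $\bA$, $\bmu$, $\bu$, $\bpi$ and $\bQ$ refer to $P_0$, and constants may depend on $P_0$ and $H_*$. Let $K\geq1$ be a constant and let $s\to\infty$ with $n$; both will be chosen below. Put
\[
 b:=\lceil Ka_*(s)\rceil,\qquad p:=\frac1{K^2s},\qquad\vartheta:=\frac{\varrho_n-pb}{\varrho_0}.
\]
Then $w_*(s)/K\leq pb\leq2w_*(s)/K\to0$, and $\vartheta\in[\frac13,1]$ for large $n$.

For $\by\in\RR^d$ with $0\leq y_i\leq2u_i$, define a model $P(\by)$ with the immigration law of $P_0$ as follows. An individual of type $i$ has a family distributed as $\bxi_i$ with probability
$\vartheta$, and an empty one otherwise. Independently, it has a Poisson number of additional \emph{litters}, with mean $py_i$. Each litter consists of $b$ children whose types are
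drawn independently from $\bpi$. The mean matrix of $P(\by)$ is $\vartheta\bA+pb\,\bpi\by^\top$. It has the positive eigenvector $\bpi$, so its spectral radius is
\[
 \varrho_n-pb+pb\langle\by,\bpi\rangle .
\]
We shall only use $\by$ with $\langle\by,\bpi\rangle\leq1$.

Any finite family tree with positive probability under $P_0$ has probability bounded away from $0$ under $P(\by)$. By (A2), the support of $\bY_i$ under $P_0$ contains $d+1$ affinely independent points.
So $P(\by)\in\cP(d,r,\kappa')$ for a fixed $\kappa'$. We have $\Psi(x+y)\leq4\Psi(x)+4\Psi(y)$ and $\Psi(jy)\leq j^2\Psi(y)$ for $j\geq1$. Hence the function $H$ of $P(\by)$ satisfies, for $\ell\geq1$,
\[
 H(\ell)\leq C\ell^{-2}+Cp\Psi(b/\ell)\leq C\ell^{-2}+CH_*(a_*(s))\Psi(a_*(s)/\ell)\leq CH_*(\ell),
\]
where the last step uses \eqref{envelope}. If $H_*(\ell)=\ell^{-\alpha}$, then $pb^\alpha\leq4$, so the moments of order $\alpha$ are bounded. If $\varrho_n\to\varrho_0$, then $\vartheta\to1$, which gives
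the convergence in total variation.

(i) Take $K=1$ and $s=n$. Fix $\bv\neq\bzero$ with $\langle\bv,\bpi\rangle=0$ and $|v_i|\leq u_i$, and let $P_n^\pm:=P(\bu\pm\vare\bv)$ with $\vare\leq\frac12$. Both models have spectral radius $\varrho_n$, and
$\|\bA^+-\bA^-\|=2\vare pb\|\bpi\|\|\bv\|\geq c\vare w_*(n)$.

Given $\bX_k$, the two transition laws differ only in the mean $p\langle\bu\pm\vare\bv,\bX_k\rangle$ of the total number of litters. The Kullback--Leibler divergence of the Poisson law with mean $\lambda$ from that
with mean $\lambda'$ is at most $(\lambda-\lambda')^2/\lambda'$. Also $\langle\bv,\bX_k\rangle=\langle\bv,\bV_k\rangle$. Hence the divergence between the two laws of $(\bX_1,\dots,\bX_n)$ is at most
\begin{equation}\label{KL}
 \frac{C\vare^2}n\sum_{k<n}\EE^+f_k,\qquad f_k:=\frac{\|\bV_k\|_\circ^2}{1+U_k}.
\end{equation}
Here $\|\cdot\|_\circ$ is a Hilbert norm on the range of $\bQ$ in which $\bA$ has norm at most $q\varrho_0$, for some $q\in(0,1)$. It remains to show that $\EE^+f_k\leq C$, with $C$ independent of $\vare$.

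Put $\varrho':=\vartheta\varrho_0\in[\varrho_0/3,1]$. The image of a litter under $\bQ$ is centred and has second moment at most $Cb$, and $pb\leq1$. So, under $P_n^+$, the vector $\bV_{k+1}$ has conditional mean
$\vartheta\bA\bV_k+\bQ\bmu$ and conditional variance at most $CN_k$. Therefore
\[
 \EE_k\|\bV_{k+1}\|_\circ^2\leq q\varrho'^2\|\bV_k\|_\circ^2+CN_k .
\]
Litters and immigrants only increase $U_{k+1}$. Chebyshev's inequality, applied to the remaining children, shows that the event $\{U_{k+1}<\sqrt q\,\varrho'U_k\}$ has conditional probability at most $C/N_k$. On this event
$f_{k+1}\leq CU_{k+1}\leq CN_k$. On its complement $1+U_{k+1}\geq\sqrt q\,\varrho'(1+U_k)$. Thus $\EE_kf_{k+1}\leq\sqrt q\,f_k+C$, and $\EE^+f_k\leq C$. By \eqref{KL} and Pinsker's inequality, the total variation distance is at most
$\frac12$ for a small fixed $\vare$.

(ii) Take $s=s_n^*(\varrho_n)$, $P_n^+:=P(\bu)$ and $P_n^-:=P(\bzero)$. The spectral radii are $\varrho_n$ and $\varrho_n-pb\leq\varrho_n-w_*(s)/K$. The two processes can be coupled so that they agree until the first litter is born.
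So the total variation distance is at most
\[
 p\sum_{k<n}\EE^-U_k\leq\frac{Cpn}{1-\varrho_n+pb}\leq\frac{Cn}{K^2(1-\varrho_n)s+Ka_*(s)}\leq\frac CK ,
\]
and it suffices to choose $K$ large. \qed

\section{Proof of Theorem \ref{negative}}
\label{sec_neg}

For $\alpha\in(1,2)$ and $\varrho\geq1$, let $\nu(j)$, $j\in\NN$, be the multiple of $j^{-1-\alpha}$ with $\sum_jj\nu(j)=\varrho$. Consider the following model. Every individual has, independently for each $j$, a Poisson number of litters
of size $j$, with mean $\nu(j)$. One immigrant arrives in each generation. The type of each child and each immigrant is decided by a fair coin. All entries of $\bA$ equal $\varrho/2$, condition (A2) holds with $r=1$, and the family size
has a tail asymptotic to a multiple of $x^{-\alpha}$. Put
\[
 Z_k:=X_{k,1}+X_{k,2},\qquad D_k:=X_{k,1}-X_{k,2}.
\]
Then $(Z_k)$ is a single-type process with immigration. Given its whole path, the $D_k$ are independent, and $D_k$ is a sum of $Z_k$ independent random signs. Constants may depend on $\alpha$ and $\varrho$.

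(i) Let $\varrho=1$ and $\alpha=5/4$. The sum of the two rows of the CLS estimator is the least squares coefficient vector of $Z_{k+1}-1$ on $\bX_k$, $k<n$. It suffices to show that, in the equivalent regression on $(Z_k,D_k)$, the coefficient of $D_k$ diverges.
This coefficient is
\[
 \sum_{k<n}D_kr_k\Big/\sum_{k<n}\widetilde D_k^2 ,
\]
where $r_k=Z_{k+1}-1-\widehat bZ_k$ and $\widetilde D_k$ are the residuals of $Z_{k+1}-1$ and of $D_k$ after regression on $Z_k$ alone. The design matrix is invertible whenever the numerator is nonzero. The $r_k$ are functions of the path of $Z$.
Since $H_i(n)$ is of order $n^{-\alpha}$ for $i=1,2$, Lemma \ref{apriori} gives $\sum_{k<n}Z_k=\OP(n^\alpha)$. So the denominator is at most $\sum_{k<n}D_k^2=\OP(n^\alpha)$.

Fix $\delta>0$. Each of the following statements holds with probability at least $1-\delta$ for large $n$, if $\vare_1,\dots,\vare_4>0$ are chosen small enough in this order.
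Since $s_n$ is of order $n^\alpha$, \eqref{total} shows that at least $\vare_1n^\alpha$ individuals are born before time $n-3$. One of the first $\lfloor\vare_1n^\alpha\rfloor$ individuals has at least $\vare_2n$ children. When both statements hold, the stopping time
$k_0:=\min\{k:Z_k\geq\vare_2n\}$ is at most $n-2$. By the strong Markov property and the stable limit theorem, $Z_{k_0+1}/Z_{k_0}\to1$ in probability, and
\[
 Z_{k_0}^{1-1/\alpha}\Bigl(\frac{Z_{k_0+2}-1}{Z_{k_0+1}}-\frac{Z_{k_0+1}-1}{Z_{k_0}}\Bigr)
\]
converges in law to the difference of two independent stable variables, which has no atom. Whatever the value of $\widehat b$, it follows that $|r_k|\geq\vare_3n^{1/\alpha}$ and $Z_k\geq\vare_2n/2$ for $k=k_0$ or $k=k_0+1$.
Condition on the path of $Z$ and on all $D_j$ with $j\neq k$. Since each value of $D_k$ has probability at most $CZ_k^{-1/2}$, we obtain $|\sum_jD_jr_j|\geq\vare_4n^{1/2+1/\alpha}$. As $\frac12+\frac1\alpha=1.3>\alpha$, the coefficient diverges in probability.

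(ii) Let $P^0$ be the above model with $\varrho>1$. For $0<\vare\leq\nu(1)/2$, obtain $P^\vare$ by replacing $\nu(1)$ with $\nu(1)+\vare$ for parents of type 1, and with $\nu(1)-\vare$ for parents of type 2. Both rows of the new mean matrix equal
$\frac12(\varrho+\vare,\varrho-\vare)$, so the spectral radius is still $\varrho$.

Given $\bX_k$, the variable $Z_{k+1}-1$ is compound Poisson with L\'evy measure $Z_k\nu$ under $P^0$, and $Z_k\nu+\vare D_k\delta_1$ under $P^\vare$. The law of $\bX_{k+1}$ given $Z_{k+1}$ is the same in both models. Both L\'evy measures dominate $Z_k\nu/2$.
So the total variation distance between the two transition laws is at most $\vare|D_k|\,\TV(S,S+1)$, where $S$ is compound Poisson with L\'evy measure $Z_k\nu/2$.

Choose $\beta\in(\frac12,\frac1\alpha)$ and let $\ell:=\lceil Z_k^\beta\rceil$ for $k\geq1$. Since $\nu\geq\nu(\ell)$ on $\{1,\dots,\ell\}$, the variable $S$ contains an independent summand that is uniform on this set, except with probability
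$\exp(-Z_k\ell\nu(\ell)/2)\leq\exp(-cZ_k^{1-\alpha\beta})$. Hence $\TV(S,S+1)\leq CZ_k^{-\beta}$. Coupling the two processes step by step, we see that their laws on the path space are at distance at most
\[
 C\vare\sum_{k\geq1}\EE^0\bigl(|D_k|Z_k^{-\beta}\bigr)\leq C\vare\sum_{k\geq1}\EE^0Z_k^{1/2-\beta}.
\]
This series converges. Indeed, fix $\lambda\in(1,\varrho)$. By the Kesten--Stigum theorem \cite[Section I.10]{AN}, for all large $j$ an immigrant has at least $\lambda^j$ descendants $j$ generations later with probability at least $c$. The immigrants of the first $k/2$
generations reproduce independently, so $\PP^0(Z_k<\lambda^{k/2})\leq(1-c)^{k/2-1}$ for large $k$. Moreover $Z_k\geq1$ for $k\geq1$. For small $\vare$ the distance is therefore less than $1$, and the two laws are not singular. An estimator consistent under both would converge almost surely
along a subsequence to two different limits, which would make them singular. \qed

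\appendix
\bigskip
\noindent{\bf\Large Appendices}

\section{Estimations of moments}
\label{app_mom}

For any real numbers $y_k$,
\begin{equation}\label{squares}
 \sum_ky_k^2\leq\sum_k\Psi(y_k)+\Bigl(\sum_k\Psi(y_k)\Bigr)^2 .
\end{equation}

\begin{Lem}
For $\ell>0$ and $k\in\ZZ_+$,
\begin{equation}\label{M_Psi}
 \EE_k\Psi(\|\bM_{k+1}\|/\ell)\leq C\sum_{i=0}^dX_{k,i}H_i(\ell).
\end{equation}
If $\bS_i$ is a random walk with steps distributed as $\bxi_i-\EE\bxi_i$, then for $s\geq1$ and $x>0$,
\begin{equation}\label{walk}
 \EE\max_{j\leq\lceil s\rceil}\|\bS_i(j)\|\leq Ca(s),\qquad
 \PP\Bigl(\sup_{j\geq0}\frac{\|\bS_i(j)\|}{j+s}>xw(s)\Bigr)\leq\frac Cx .
\end{equation}
\end{Lem}

\noindent\textbf{Proof.}
Let $\bm\eta_1,\dots,\bm\eta_N$ be independent integrable vectors. Split each of them according to whether $|\bm\eta_j|\leq\ell$ or not, and centre both parts. Use Doob's $L^2$ inequality for the small parts, the triangle inequality for the large parts, and
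$\Psi(x+y)\leq4x^2+2y$ for $x,y\geq0$. This gives
\[
 \EE\Psi\Bigl(\frac1\ell\max_{k\leq N}\Bigl\|\sum_{j\leq k}(\bm\eta_j-\EE\bm\eta_j)\Bigr\|\Bigr)\leq C\sum_{j\leq N}\EE\Psi(|\bm\eta_j|/\ell),
\]
and \eqref{M_Psi} follows. The first inequality in \eqref{walk} follows by taking $\ell=a(s)$, since $y\leq1+\Psi(y)$. The second follows from the first and from the maximal inequality for the reverse martingale $\bS_i(j)/j$, $j\geq\lceil s\rceil$. \qed

\begin{Lem}\label{apriori}
Along any sequence of models in $\cP$,
\[
 \max_{k\leq n}N_k=\OP(n),\qquad\sum_{k<n}\sum_{i=0}^dX_{k,i}H_i(n)=\OP(1),\qquad\sum_{k\leq n}\|\bV_k\|^2=\OP(n^2).
\]
\end{Lem}

\noindent\textbf{Proof.}
By \eqref{UV}, $U_k+(n-k)\langle\bu,\bmu\rangle$, $k\leq n$, is a nonnegative supermartingale. This gives the first bound.

Let $\eta_i:=\langle\bu,\bxi_i-\EE\bxi_i\rangle$ and $g_i:=\EE\ee^{-\eta_i/n}-1$. Since $\ee^{-y}-1+y\geq c\Psi(y)$ for all real $y$, we have $g_i\geq c\EE\Psi(\eta_i/n)\geq0$. Since $|\bxi_i|\leq C(|\eta_i|+1)$, it follows that $H_i(n)\leq C(g_i+n^{-2})$.
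For $f_k:=\ee^{-U_k/n}\in(0,1]$,
\[
 \EE_kf_{k+1}=\ee^{-(\varrho U_k+\langle\bu,\bmu\rangle)/n}\prod_{i=0}^d(1+g_i)^{X_{k,i}}
 \geq\ee^{-C/n}f_k\Bigl(1+\sum_{i=0}^dX_{k,i}g_i\Bigr).
\]
Taking expectations and summing, we get
\[
 \EE\sum_{k<n}f_k\sum_{i=0}^dX_{k,i}g_i\leq\sum_{k<n}\bigl(\ee^{C/n}\EE f_{k+1}-\EE f_k\bigr)\leq C .
\]
By the first bound, $\max_{k\leq n}1/f_k=\OP(1)$ and $n^{-2}\sum_{k<n}N_k=\OP(1)$. The second bound follows.

By \eqref{M_Psi}, the sum $\sum_{k\leq n}\Psi(\|\bM_k\|/n)$ therefore has a compensator which is $\OP(1)$. Stopping just before the compensator exceeds a large constant shows that the sum itself is $\OP(1)$. By \eqref{squares},
$\sum_{k\leq n}\|\bM_k\|^2=\OP(n^2)$. The third bound now follows from \eqref{UV}, \eqref{Perron} and Young's inequality. \qed

\section{A small ball estimate}
\label{app_ball}

We use the Kolmogorov--Rogozin inequality in the following form, see Petrov \cite[Chapter 2]{Pet}. Let $\eta_1,\dots,\eta_N$ be independent real random variables with
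$\sup_z\PP(|\eta_j-z|\leq\kappa)\leq1-\kappa$ for all $j$. Then, with an absolute constant $C$,
\begin{equation}\label{KR}
 \sup_z\PP(|\eta_1+\dots+\eta_N-z|\leq\ell)\leq C\ell\,\kappa^{-3/2}N^{-1/2}\qquad\text{for all }\ell\geq\kappa .
\end{equation}

\begin{Lem}\label{ball}
For every model in $\cP$, all $k\in\ZZ_+$, $\bth\in\RR^d$ and $z\in\RR$,
\[
 \PP\bigl((\langle\bth,\bX_{k+r+1}\rangle+z)^2\geq c\|\bth\|^2N_{k+r+1}\bigm|\cF_k\bigr)\geq\kappa^2/2 .
\]
\end{Lem}

\noindent\textbf{Proof.}
We may assume that $\|\bth\|=1$. By (A1), $\PP(\bX_{k+1}\neq\bzero\mid\cF_k)\geq\kappa$. Condition further on $\bX_{k+1}=\bx\neq\bzero$. Then $\bX_{k+r+1}$ is a sum of $|\bx|$ independent vectors, each distributed as one of the $\bY_i$,
and of an independent vector due to later immigration. Let $\ell:=c\sqrt{|\bx|}$ with a small constant $c$. The probability that $|\langle\bth,\bX_{k+r+1}\rangle+z|\leq\ell$ is at most $1-\kappa$. This follows from (A2) if $\ell\leq\kappa$, and from \eqref{KR} otherwise.
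By Markov's inequality, $N_{k+r+1}\leq C|\bx|$ with probability at least $1-\kappa/2$. So the event in the lemma has probability at least $\kappa/2$ under this conditioning. \qed

\end{document}
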